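\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\divergence}{\operatorname{div}}
\newcommand{\dil}{\operatorname{dil}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\B{\mathbb{B}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}

\begin{document}

\title{Logarithmic coarse nodal counts on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how coarse nodal counts of linear combinations of sub-Laplacian eigenfunctions depend on the threshold $\delta$. On every compact quotient of a Carnot group we prove coarse Courant's and B\'ezout's theorems, in all homological degrees, with the bound $C\lambda^{Q/2}\log^{\kappa}(1/\delta)$. The exponent $\kappa$ is an explicit combination of harmonic sums. This bound is attained on every nilmanifold of step two and on some nilmanifolds of each higher step, and flat tori are the only case in which the logarithm can be dropped. A similar upper bound holds on all closed real-analytic equiregular sub-Riemannian manifolds.
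\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A coarse nodal count records the topological features of a nodal set which are visible at a given threshold $\delta>0$. Such counts obey Courant-type bounds in situations where the usual counts do not, at the price of a constant which grows as $\delta\to0$. This article is about the size of that price for sub-Laplacians. We show that on nilmanifolds it is at most a power of $\log(1/\delta)$, and that it has to be paid precisely when the group is not abelian.

\subsection{Coarse counts for sub-Laplacians}

Let $(M,\xi,g)$ be a closed connected equiregular sub-Riemannian manifold of dimension $n$, with flag of iterated brackets $\xi=\xi^{(1)}\subset\ldots\subset\xi^{(s)}=TM$. Set
$$Q_j=\sum_{i=1}^j i\,(\rank\xi^{(i)}-\rank\xi^{(i-1)}),$$
so that $Q=Q_s$ is the homogeneous dimension. Given a smooth positive measure $\mu$, let $P=-\divergence_\mu\circ\nabla^\xi$, and let $\cF_\lambda$ be the real span of the eigenfunctions of $P$ with eigenvalues at most $\lambda$. The coarse nodal count and the coarse count of zeros of a continuous map $F:M\to\R^l$ are
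\begin{align*}
m_{d,\delta}(F)&=\rank\big(\check H_d(\{|F|>\delta\})\to\check H_d(\{F\neq0\})\big),\\
z_{d,\delta}(F)&=\rank\big(\check H_d(\{F=0\})\to\check H_d(\{|F|\le\delta\})\big),
\end{align*}
with coefficients in a fixed field. Thus $m_{0,\delta}$ counts the nodal domains on which $|F|$ exceeds $\delta$ somewhere.

Courant's theorem, extended to sub-Laplacians in \cite{EL23}, and Weyl's law show that an eigenfunction has $O(\lambda^{Q/2})$ nodal domains. For linear combinations no bound is possible in general, even on Riemannian surfaces \cite{BLS20}. The idea of counting only deep nodal domains is due to Polterovich and Sodin \cite{PS07}. It was developed in \cite{PPS19} and in \cite{BPPPSS22}, where the bound $C_k\delta^{-n/k}(\lambda+1)^{n/2}+b_d(M)$, $k>n/2$, was proven for both counts on Riemannian manifolds.

The sub-Riemannian problem was taken up by Silvestre-Rosell\'o and Stojisavljevi\'c \cite{SS26}. Their main theorem concerns nilmanifolds. It states that for $d\in\{0,n-1\}$, integers $k>Q/2$ and $F\in\cF_\lambda^l$ with $\|F\|_{L^2}=1$,
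\begin{equation}\label{Eq_Source}
m_{d,\delta}(F)\le C_{k,l}\,\delta^{-2\varepsilon_k}(\lambda+1)^{\frac Q2(1+\varepsilon_k)},\qquad\varepsilon_k=\frac Q{2k-Q}.
\end{equation}
They proved a similar estimate for $z_{d,\delta}$, and conjectured the bound $C_{k,l}\delta^{-Q/k}(\lambda+1)^{Q/2}$ on $m_{d,\delta}$ for all degrees and all equiregular structures. All of these bounds grow like a power of $1/\delta$.

\subsection{Logarithmic Courant's and B\'ezout's theorems}

Let $\G$ be a Carnot group with Lie algebra $\mathfrak g=V_1\oplus\ldots\oplus V_s$, let $\Gamma<\G$ be a lattice and let $N=\Gamma\backslash\G$, equipped with the Haar measure $\mu$. By a \emph{nilmanifold} we always mean such a quotient.

For $1\le j\le t\le s$, let $V_{j,t}$ be the space of those $Y\in V_j$ whose iterated brackets with any $t-j+1$ elements of $V_1$ vanish. This gives a flag $0=V_{j,j-1}\subset V_{j,j}\subset\ldots\subset V_{j,s}=V_j$, in which $V_{j,j}$ is the central part of $V_j$. Define
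$$\gamma(j,t)=\sum_{i=j+1}^t\frac1i,\qquad
\kappa(\G)=\sum_{1\le j\le t\le s}j\,\gamma(j,t)\dim(V_{j,t}/V_{j,t-1}).$$
Replacing $\gamma(j,t)$ by $\gamma(j,s)$ shows that
\begin{equation}\label{Eq_Kappa_Bar}
\kappa(\G)\le\bar\kappa:=\frac{Q_1}2+\frac{Q_2}3+\ldots+\frac{Q_{s-1}}s,
\end{equation}
with equality if the centre of $\mathfrak g$ is $V_s$.

\begin{thrm}\label{Thm_Main}
Let $N=\Gamma\backslash\G$ be a nilmanifold. For all $d\ge0$, $l\ge1$, $\lambda\ge0$, $\delta>0$ and every $F\in\cF_\lambda^l$ with $\|F\|_{L^2}=1$,
$$m_{d,\delta}(F)+z_{d,\delta}(F)\le C(\lambda+1)^{\frac Q2}\log^{\kappa(\G)}\Big(e+\frac1\delta\Big),$$
where $C$ depends only on $N$ and $\mu$.
\end{thrm}

In comparison with (\ref{Eq_Source}), the power of $1/\delta$ becomes a power of the logarithm, the exponent of $\lambda$ is that of Weyl's law, all degrees are allowed, and the constant does not depend on $l$.

\subsection{Optimality}

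Let $\kappa_0(\G)=\frac12\dim(V_1/V_{1,1})$. This number is at least $1$ unless $\G$ is abelian, and it equals $\kappa(\G)$ when $s=2$. For $0\le\delta<1$ write
$$L(\lambda,\delta)=\min\big(\log(1/\delta),\sqrt\lambda\big).$$

\begin{thrm}\label{Thm_Lower}
\begin{enumerate}
\item For every nilmanifold of step $s\ge2$ there is $c>0$ with the following property. For all $\lambda\ge1/c$ and $0\le\delta\le c$ there is $F\in\cF_\lambda^n$ with $\|F\|_{L^2}=1$ and
\begin{equation}\label{Eq_Lower}
\min\big(m_{n-1,\delta}(F),z_{0,\delta}(F)\big)\ge c\,\lambda^{\frac Q2}L(\lambda,\delta)^{\kappa_0(\G)}.
\end{equation}
\item For every $s\ge2$ there is a Carnot group $\G_s$ of step $s$ which has lattices, satisfies $\kappa(\G_s)=\bar\kappa$, and on whose nilmanifolds \eqref{Eq_Lower} holds with the exponent $\kappa(\G_s)$.
\end{enumerate}
\end{thrm}

Hence, on all nilmanifolds of step two and on the quotients of $\G_s$, the largest possible values of $m_{n-1,\delta}$ and $z_{0,\delta}$ have exact order
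$$\lambda^{\frac Q2}\log^{\kappa(\G)}(1/\delta),\qquad e^{-\sqrt\lambda}\le\delta\le c.$$
In particular, the formula (\ref{Eq_Kappa_Bar}) is attained in every step. Since $\kappa(\R^n)=0$, the two theorems also show that \emph{the bound $C(\lambda+1)^{Q/2}$ holds uniformly in $\delta$, for all $d$ and $l$, if and only if $N$ is a flat torus.} The simplest instance of this failure is the following.

\begin{exm}
On the Heisenberg nilmanifold with $X_1=\partial_x$, $X_2=\partial_y+x\partial_z$ we have $Q=4$ and $\kappa=1$. The theta functions
$$\theta_j=\sum_{q\in j+2\Z}e^{2\pi i(2z+qy)-2\pi(x+q/2)^2},\quad j=1,2,\qquad\theta_3=\theta_1+\theta_2$$
are annihilated by $X_1-iX_2$. So are their powers, whence $P\theta_j^k=4\pi k\theta_j^k$. Since $\theta_2/\theta_1$ is a non-constant meromorphic function of $x-iy$, the three arguments $\arg\theta_j$ are local coordinates near a generic point. Thus the eigenfunctions $\operatorname{Im}\theta_j^k$ have at least $ck^3$ isolated common zeros, while $\lambda^{Q/2}$ is of order $k^2$.
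\end{exm}

The exponent in Theorem \ref{Thm_Main} is also attained by scalar functions in a suitable degree, see Remark \ref{Rem_Scalar}. In the most classical case $l=1$, $d=0$ we come within one power of the logarithm.

\begin{thrm}\label{Thm_Domains}
Let $N$ be a nilmanifold of the free step-two group $\G$ with an even number $m\ge4$ of generators, so that $\kappa(\G)=m/2$. There is $c>0$ such that for all $\lambda\ge1/c$ and $0\le\delta\le c$ some $f\in\cF_\lambda$ with $\|f\|_{L^2}=1$ satisfies
$$m_{0,\delta}(f)\ge c\,\lambda^{\frac Q2}L(\lambda,\delta)^{\kappa(\G)-1}.$$
\end{thrm}

Taking $\delta=0$, we see that on these nilmanifolds linear combinations violate Courant's bound by the factor $\lambda^{(m-2)/4}$.

\begin{rem}
We do not settle all questions of optimality. For a given group of step $s\ge3$ the best exponent lies in $[\kappa_0(\G),\kappa(\G)]$, and we do not determine it in general. We do not know the best exponent for $m_{0,\delta}$, even on the Heisenberg nilmanifold. Nor do we claim sharpness for $\delta<e^{-\sqrt\lambda}$.
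\end{rem}

\subsection{Barcodes and analytic equiregular structures}

Denote by $\cN_\delta(h)$ the number of bars of length greater than $\delta$, in all degrees, in the barcode of a continuous function $h$. Theorem \ref{Thm_Main} follows from the first part of the next result.

\begin{thrm}\label{Thm_Bars}
Let $F\in\cF_\lambda^l$, $\|F\|_{L^2}=1$, $\delta>0$ and $L=\log(e+1/\delta)$.
\begin{enumerate}
\item[(N)] On a nilmanifold, $\cN_\delta(\pm|F|)\le C(\lambda+1)^{\frac Q2}L^{\kappa(\G)}$.
\item[(A)] If $(M,\xi,g,\mu)$ is closed, equiregular and real-analytic, then
$$\cN_\delta(\pm|F|)\le C(\lambda+L^2)^{\frac Q2}L^{\bar\kappa}.$$
\end{enumerate}
The constants depend only on the sub-Riemannian manifold and the measure. The same bounds hold for $m_{d,\delta}(F)$ and $z_{d,\delta}(F)$ in all degrees.
\end{thrm}

For analytic structures and $\delta\le1$, part (A) is stronger than the Courant-type inequality conjectured in \cite{SS26}.

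Let us describe the method. In \cite{BPPPSS22,SS26}, following Yomdin \cite{Yomdin85}, the map is approximated by polynomials of a fixed degree, and the local bounds are glued by the Mayer--Vietoris sequence. We bound the number of long bars by the expected number of critical points of a random perturbation. The outcome is an integral, so nothing has to be glued. Averaging over perturbations was used to count bars by \c Cineli, Ginzburg and G\"urel \cite{CGG24}. We estimate the integral by polynomials of degree about $\log(1/\delta)$, as was done for entire maps in \cite{BPPSS24}, on boxes whose shape depends on this degree. The shape produces the harmonic sums. The lower bounds come from exponentially small, rapidly oscillating tails of eigenfunctions on $\G$.

\section{Topological persistence}

We use the barcode of the sublevel filtration and refer to \cite[Section 2]{SS26} for background. Only three facts are needed. The first, proven there, is
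\begin{equation}\label{Eq_Counts}
m_{d,\delta}(F)\le\cN_{\delta/2}(-|F|),\qquad z_{d,\delta}(F)\le\cN_\delta(|F|).
\end{equation}
Secondly, a Morse function $h'$ on a closed manifold has no more bars than critical points. By the stability theorem \cite{CEH07},
\begin{equation}\label{Eq_Morse}
\cN_\epsilon(\pm h)\le\#\operatorname{Crit}(h')\quad\text{whenever }\max|h-h'|<\epsilon/2.
\end{equation}
Lastly, the barcode of $\pm|F|^2$ is the image of that of $\pm|F|$ under $t\mapsto t|t|$. As $b^2-a^2\ge(b-a)^2$ for $b\ge a\ge0$,
\begin{equation}\label{Eq_Square}
\cN_\delta(\pm|F|)\le\cN_{\delta^2}(\pm|F|^2).
\end{equation}

\section{Sub-Riemannian geometry}\label{Sec_Geometry}

We treat the cases (N) and (A) together, writing $\kappa$ for $\kappa(\G)$ and $\bar\kappa$ respectively. We fix an integer $k\ge1$ and a number $\Lambda\ge1$. \emph{In case} (A) \emph{we assume that $\Lambda\ge k$.} Constants never depend on $k$ or $\Lambda$. For a word $I=(a_1,\ldots,a_r)$ we write $Y_I=Y_{a_1}\cdots Y_{a_r}$ and $|I|=r$. The closed Euclidean ball of radius $r$ about the origin is $\B_r$.

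\subsection{Weighted vector fields}\label{Subsec_Fields}

We choose fields $X_i$ with $P=\sum X_i^*X_i$, as well as fields $Y_1,\ldots,Y_\nu$ labelled by integers $\omega_a\le t_a$.

In case (N), the $X_i$ are an orthonormal basis of $V_1$. The $Y_a$ are a basis of $\mathfrak g$ adapted to the flags $V_{j,t}$, with $Y_a\in V_{\omega_a,t_a}\setminus V_{\omega_a,t_a-1}$. Note that $\bigoplus_jV_{j,t}$ is an ideal, since $[V_1,V_{j,t}]\subset V_{j+1,t}$.

In case (A), embed $M$ analytically in a Euclidean space \cite{Grauert58}. For each $j$, project the coordinate vectors orthogonally to $\xi^{(j)}$ and label the resulting fields by $\omega_a=j$, $t_a=s$. Every analytic section of $\xi^{(j)}$ is a combination, with analytic coefficients, of the fields with $\omega_a=j$. To obtain analytic $X_i$, apply to the fields with $\omega_a=1$ the inverse square root of the endomorphism $\sum_{\omega_a=1}g(\cdot,Y_a)Y_a$ of $\xi$.

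In both cases $[Y_a,Y_b]$ is a combination of fields $Y_e$ with $\omega_e=\min(\omega_a+\omega_b,s)$ and $t_e\le\min(t_a,t_b)$. Likewise, $[X_i,Y_a]$ is a combination of fields $Y_e$ with $\omega_e=\min(\omega_a+1,s)$ and $t_e\le t_a$. In case (N), brackets of total weight greater than $s$ vanish. Set
$$\gamma_a=\gamma(\omega_a,t_a),\qquad\sigma_a=\omega_a\gamma_a,\qquad U_a=\Lambda^{-\omega_a}Y_a,\qquad Z_a=k^{-\sigma_a}U_a.$$

\begin{lem}\label{Lem_Brackets}
We have
$$[Z_a,Z_b]=\frac1k\sum_{\gamma_e\le\min(\gamma_a,\gamma_b)}c_{ab}^eZ_e,\qquad[X_i,Z_a]=\frac{\Lambda k^{\gamma_a}}k\sum_{\gamma_e\le\gamma_a}d_{ia}^eZ_e.$$
Each coefficient is a number in $[0,1]$ times an analytic function independent of $k$ and $\Lambda$. In case \textup{(N)} these functions are constant.
\end{lem}

\begin{proof}
Consider a term $Y_e$ of $[Y_a,Y_b]$. Rescaling multiplies its coefficient by $\Lambda^{\omega_e-\omega_a-\omega_b}k^{\sigma_e-\sigma_a-\sigma_b}$. If $\omega_e=\omega_a+\omega_b$, then $\gamma_a-\gamma_e\ge\omega_b/\omega_e$ and $\gamma_b-\gamma_e\ge\omega_a/\omega_e$, so that
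\begin{equation}\label{Eq_Sigma}
\sigma_a+\sigma_b-\sigma_e=\omega_a(\gamma_a-\gamma_e)+\omega_b(\gamma_b-\gamma_e)\ge\frac{2\omega_a\omega_b}{\omega_a+\omega_b}\ge1.
\end{equation}
Otherwise we are in case (A), $\gamma_e=0$, and the factor is at most $1/\Lambda\le1/k$.

For a term $Y_e$ of $[X_i,Y_a]$ the factor is $\Lambda^{\omega_e-\omega_a}k^{\sigma_e-\sigma_a}$. If $\omega_e=\omega_a+1$, then $\gamma_e\le\gamma_a-1/\omega_e$, whence $\sigma_e-\sigma_a\le\gamma_a-1$. Otherwise we are in case (A), $\omega_a=\omega_e=s$, and the factor is $1\le\Lambda/k$.
\end{proof}

\subsection{Exponential coordinates}

The next lemma belongs to the scaling theory of Nagel, Stein and Wainger \cite{NSW85}, see also \cite[Chapter 2]{Street14}. We recall the proof to make clear that neither linear independence of the fields nor injectivity of the map is needed.

\begin{lem}\label{Lem_Lift}
Let $E_1,\ldots,E_\nu$ be vector fields with $[E_a,E_b]=\sum c_{ab}^eE_e$, where $|E_Ic_{ab}^e|\le C_{|I|}$ for all $I$. Let $\Phi_p(x)=\exp(x\cdot E)p$. There are $r_0>0$ and a matrix function $\beta$ on $\B_{r_0}$, bounded in every $C^q$, such that $\|\beta-\mathrm{Id}\|\le\frac12$ and
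$$d\Phi_p(\partial_b)=\sum_e\beta_{be}E_e.$$
The radius and the bounds depend only on $\nu$ and the constants $C_j$. Moreover,
\begin{equation}\label{Eq_Engulf}
p'\in\Phi_p(\B_r),\ r\le r_0/3\quad\Longrightarrow\quad p\in\Phi_{p'}(\B_r)\subset\Phi_p(\B_{3r}).
\end{equation}
\end{lem}

\begin{proof}
The variational equation of the flow shows that $\partial_{x_b}\Phi_p(tx)=\sum_e\beta_{be}(t,x)E_e$, where
$$\partial_t\beta=\mathrm{Id}+\beta K,\qquad\beta(0,x)=0,\qquad K_{be}=\sum_ax_ac_{ba}^e(\Phi_p(tx)).$$
Hence $\beta(1,x)=\mathrm{Id}+O(|x|)$. If $\beta$ is bounded in $C^q$, then the functions $c_{ba}^e\circ\Phi_p$ are bounded in $C^{q+1}$, and by the equation so is $\beta$. Finally, the field $y\cdot E$ lifts under $\Phi_p$ to a field of length at most $2|y|$, and $p'=\Phi_p(x)$ means that $p=\Phi_{p'}(-x)$. This gives (\ref{Eq_Engulf}).
\end{proof}

\subsection{Derivatives of high order}

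Write $\|u\|_{(j)}=\|(1+P)^{j/2}u\|_{L^2}$. For integers $j\ge0$ this norm is equivalent to $\sum_{|I|\le j}\|X_Iu\|_{L^2}$, by the maximal subelliptic estimate \cite{RS76}, \cite[Theorem 2.10.18]{Street14}. We need the following auxiliary estimate. It is proven by iterating commutators, as is customary in the Gevrey regularity theory of sums of squares \cite{DZ73}.

\begin{lem}\label{Lem_Derivatives}
There is a constant $A$ such that $\|Z_If\|_{L^2}\le A^{|I|}\|f\|_{L^2}$ whenever $f\in\cF_\lambda$, $\lambda+1\le\Lambda^2$ and $|I|\le2k$.
\end{lem}

\begin{proof}
Let $T_a=Z_a/A$ and let $\Pi$ be the orthogonal projection to $\cF_\lambda$. Constants in this proof are independent of $A$, once $A$ is large.

We first explain how to move coefficients to the left. Let $c$ be a coefficient from Lemma \ref{Lem_Brackets} or one of the functions $\divergence_\mu X_i$. Leibniz's rule gives $T_I\circ c=\sum_J(T_Jc)T_{I\setminus J}$, where $J$ runs over the subwords of $I$. For $|I|\le2k$ we claim that
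\begin{equation}\label{Eq_Leibniz}
\sum_J\|T_Jc\|_{C^q}\le C_q\quad\text{for every }q.
\end{equation}
This is trivial in case (N). In case (A), Cauchy's estimates give $\|Y_Jc\|_{C^q}\le C_qC^{|J|}|J|!$. The sum is therefore at most $C_q\sum_j(2kC/A\Lambda)^j$, and $k\le\Lambda$.

We now prove by induction that $\|T_I\Pi\|\le1$ for $|I|\le2k$. Assume this for $|I|\le r<2k$ and consider a word of length $r+1$. Write it as $W'T_aW''$, where $T_a$ is a letter with the largest $\gamma_a$, and put $\rho=\Lambda k^{\gamma_a}$. Let $\mathcal W$ be the set of words of length at most $r$ in the letters $T_b$ with $\gamma_b\le\gamma_a$. Denote by $O(t)$ any operator $\sum c_\alpha W_\alpha$ with $W_\alpha\in\mathcal W$ and $\sum\|c_\alpha\|_{C^q}\le C_qt$ for all $q$. A commutator with a word has at most $2k$ terms, so Lemma \ref{Lem_Brackets} and (\ref{Eq_Leibniz}) yield
$$[W',T_a]W''=O(1/A),\qquad[X_i,W]=O(\rho),\qquad[X_i,[X_i,W]]=O(\rho^2)$$
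for $W\in\mathcal W$. Since $P=-\sum(X_i^2+(\divergence_\mu X_i)X_i)$ and $[X^2,W]=2X[X,W]-[X,[X,W]]$, it follows that
$$[P,W]=\sum_iX_i\,O(\rho)+O(\rho^2).$$

Let $b_j=\max_{W\in\mathcal W}\|(1+P)^{j/2}W\Pi\|$. These numbers are finite, $b_0\le1$, and $b_{j+1}^2\le b_jb_{j+2}$ by the Cauchy--Schwarz inequality. From $(1+P)W\Pi=W\Pi(1+P)\Pi+[P,W]\Pi$ and $\Lambda\le\rho$ we get
$$b_{j+2}\le C\rho^2b_j+C\rho\,b_{j+1}\le C'\rho^2b_j+\tfrac12b_{j+2},\qquad j\le s.$$
Thus $b_j\le C\rho^j$ for $j\le s$. Now $T_a=A^{-1}\rho^{-\omega_a}Y_a$, and $Y_a$ is a differential operator of order at most $\omega_a$ in the $X_i$. Therefore
$$\|W'T_aW''\Pi\|\le\|T_aW'W''\Pi\|+\frac CA\le\frac CA\rho^{-\omega_a}b_{\omega_a}+\frac CA\le\frac{C'}A,$$
which is at most $1$ for large $A$.
\end{proof}

\section{Barcodes and Jacobians}

Given a smooth map $\phi:M\to\R^j$, $1\le j\le n$, and a set $\cA\subset\{1,\ldots,\nu\}$ with $j$ elements, define
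$$\mathcal J_\cA(\phi)=\int_{\{|\phi|\le1\}}\big|\det(Z_a\phi_b)_{a\in\cA,\,b\le j}\big|\,d\mu.$$

\subsection{Random perturbations}

\begin{prop}\label{Prop_Perturbation}
There are constants $C_0,C$ such that for all $h\in C^\infty(M)$ and $\epsilon>0$,
$$\cN_\epsilon(\pm h)\le C\Lambda^Qk^\kappa\Big(1+\sum_{1\le|\cA|=|\cB|\le n}\mathcal J_\cA(\phi_\cB)\Big),\qquad\phi_\cB=\Big(\frac{U_bh}{C_0\epsilon}\Big)_{b\in\cB}.$$
\end{prop}

\begin{proof}
Cover $M$ by finitely many open sets such that, near the closure of each, $n$ of the fields $Y_a$ form a frame adapted to the flag. This means that those with $\omega_a\le j$ are a basis of $\xi^{(j)}$. For such a frame $\sum\omega_a=Q$ and $\sum\sigma_a=\kappa$.

For $p\in M$, take a frame defined on a neighbourhood of $p$ of uniform size, and let $\Psi_p(x)=\exp(\sum x_aU_a)p$, the sum being over the frame. This is the same map for $\Lambda=1$ composed with a linear contraction, so it embeds a ball of uniform radius. Expanding any $U_b$ or $[U_a,U_b]$ in the rescaled frame produces fixed smooth functions multiplied by non-positive powers of $\Lambda$. Hence Lemma \ref{Lem_Lift} applies to the frame, and the following hold uniformly in $p$ and $\Lambda$:
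\begin{itemize}
\item the measure $\Psi_p^*\mu$ is comparable to $\Lambda^{-Q}dx$;
\item the $2$-jet of $u\circ\Psi_p$ is pointwise comparable to $\sum_{|I|\le2}|U_Iu|$;
\item the Riemannian metric dual to $\sum_{a=1}^\nu U_a\otimes U_a$ is comparable in the chart to the Euclidean one.
\end{itemize}
A maximal separated set for this metric gives charts $\Psi_i$ and a uniform small $r>0$ such that the sets $\Psi_i(\B_r)$ cover $M$, while the sets $\Psi_i(\B_{2r})$ have bounded overlap.

Fix a cutoff $\chi$ which equals $1$ near $\B_r$ and is supported in $\B_{2r}$. Let $v_i$ be independent and uniformly distributed in $[-c\epsilon,c\epsilon]^n$, and set
$$h'=h+\sum_i\big(\chi(x)\langle v_i,x\rangle\big)\circ\Psi_i^{-1}.$$
For a small constant $c$ we have $|h'-h|<\epsilon/2$. Every partial sum of the perturbation has $C^2$-norm at most $C\epsilon$ in every chart.

Fix $i$ and condition on the other vectors. On $\B_r$ we have $h'\circ\Psi_i=H(x)+\langle v_i,x\rangle$, where $\|H-h\circ\Psi_i\|_{C^2}\le C\epsilon$. By Sard's theorem this function is almost surely Morse. By the area formula, its expected number of critical points is
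$$(2c\epsilon)^{-n}\int_{\B_r\cap\{|\nabla H|_\infty\le c\epsilon\}}|\det\nabla^2H|\,dx.$$
On the domain of integration $|(U_bh)_b|\le C_0\epsilon$, and consequently $\nabla^2H=\beta\,(U_aU_bh)\,\beta^T+O(\epsilon)$, where $a,b$ run over the frame. Expanding the determinant gives
$$\epsilon^{-n}|\det\nabla^2H|\le C\Big(1+\sum_{\cA,\cB}\epsilon^{-|\cA|}\big|\det(U_aU_bh)_{a\in\cA,\,b\in\cB}\big|\Big),$$
the sum being over non-empty subsets of the frame of equal size. Replacing $U_a$ by $Z_a$ for $a\in\cA$ costs a factor of at most $k^\kappa$. Since $dx\le C\Lambda^Qd\mu$, summation over $i$ bounds the expectation of $\#\operatorname{Crit}(h')$ by the desired quantity. It remains to apply (\ref{Eq_Morse}).
\end{proof}

\subsection{Polynomial approximation}

Let $k_0=n(2n+1)+\nu+2$.

\begin{prop}\label{Prop_Jacobian}
For every $K_0\ge1$ there is $C$ with the following property. If $k\ge k_0$ and $\|Z_I\phi\|_{L^1}\le K_0^k$ for all $|I|<2k$, then $\mathcal J_\cA(\phi)\le C$.
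\end{prop}

\begin{proof}
By Lemma \ref{Lem_Brackets}, the fields $E_a=kZ_a$ satisfy the assumptions of Lemma \ref{Lem_Lift} uniformly, and their divergences are bounded. Indeed, in case (N) the coefficients are constant and the divergences vanish, while in case (A) each $E_a$ is $Y_a$ times a number in $[0,1]$. Let $\Phi_p$ and $r_0$ be as in that lemma. For $x\in\B_{r_0}$ the diffeomorphism $p\mapsto\Phi_p(x)$ distorts $\mu$ by a bounded factor, so
\begin{equation}\label{Eq_Fubini}
\int_M\frac1{|\B_r|}\int_{\B_r}u(\Phi_p(x))\,dx\,d\mu(p)\asymp\int_Mu\,d\mu,\qquad u\ge0,\quad r\le r_0.
\end{equation}
Put $S=\sum_{|I|\le k}|Z_I\phi|$ and $D=\mathbf 1_{\{|\phi|\le1\}}|\det(Z_a\phi_b)|$.

\emph{Step 1.} We claim that there is $c\le r_0/9$ such that, if $K\ge1$, $r=cK^{-2n-1}$ and $S\le K^k$ on $\Phi_p(\B_r)$, then
\begin{equation}\label{Eq_Local}
\frac1{|\B_r|}\int_{\B_r}D(\Phi_p(x))\,dx\le Cr^{-j}.
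\end{equation}
Let $\tilde\phi(y)=\phi(\Phi_p(ry))$ for $y\in\B_1$, and let $T$ be its Taylor polynomial of degree $k-1$ at $0$. The $k$-th derivative of $t\mapsto\tilde\phi(ty)$ is the value of $(rk\,y\cdot Z)^k\phi$ at $\Phi_p(try)$. Hence
$$|\tilde\phi-T|\le\frac{(rkK)^k}{k!}\le(erK)^k=:\tau.$$
We may assume that $\tau\le1$. Lemma \ref{Lem_Lift} gives $\|\tilde\phi\|_{C^2}\le Ck^2K^k$, and Markov's inequality on the ball gives $\|T\|_{C^2}\le Ck^4K^k$. Both norms are thus at most $H=(C_1K)^k$. Choose $c$ so that $\tau\le H^{-2n}$. By interpolation $|\nabla(\tilde\phi-T)|\le C\sqrt{\tau H}$, so the corresponding $j\times j$ minors of $d\tilde\phi$ and $dT$ differ by at most $CH^{j-1}\sqrt{\tau H}\le C$. Also, $|T|\le2$ wherever $|\tilde\phi|\le1$.

Fix a minor of $dT$ and freeze the variables which it does not involve. By B\'ezout's theorem, the resulting map $\R^j\to\R^j$ has at most $k^j$ non-degenerate preimages of each point. By the area formula, the integral of the modulus of the minor over $\B_1\cap\{|T|\le2\}$ is at most $Ck^j$. Finally, $|\det(Z_a\phi_b)|$ is at most $C(kr)^{-j}$ times the sum of the moduli of the minors of $d\tilde\phi$, by Lemma \ref{Lem_Lift} and the Cauchy--Binet formula. This proves (\ref{Eq_Local}).

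\emph{Step 2.} Let $S_r(p)=1+\max_{\Phi_p(\B_r)}S$. The Euclidean Sobolev inequality and Lemma \ref{Lem_Lift} give
$$\max_{\Phi_p(\B_{r_0})}|u|\le C\sum_{|J|\le\nu+1}\int_{\B_{r_0}}|E_Ju|\circ\Phi_p\,dx.$$
Applying this to all $u=Z_I\phi$, $|I|\le k$, and using (\ref{Eq_Fubini}), we obtain $\int S_{r_0}\,d\mu\le C^k$. Chebyshev's inequality now yields
\begin{equation}\label{Eq_Tail}
\mu\{S_{r_0}\ge2^{(i-1)k}\}\le C\min\big(1,(C2^{-i})^k\big)\le C'2^{-ik_0}.
\end{equation}
Split $M$ into the sets $M_i=\{2^{(i-1)k}\le S_{r_0/3}<2^{ik}\}$, $i\ge1$, and let $r_i=c2^{-(2n+1)i}$. If $\Phi_p(\B_{r_i})$ meets $M_i$, then (\ref{Eq_Engulf}) shows that $S\le2^{ik}$ on $\Phi_p(\B_{r_i})$ and that $S_{r_0}(p)\ge2^{(i-1)k}$. Apply (\ref{Eq_Fubini}) to $u=\mathbf 1_{M_i}D$ and $r=r_i$. By (\ref{Eq_Local}) and (\ref{Eq_Tail}),
$$\int_{M_i}D\,d\mu\le C\,2^{n(2n+1)i}\,2^{-ik_0}\le C2^{-i}.$$
Summing over $i$ completes the proof.
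\end{proof}

\section{Proof of Theorems \ref{Thm_Bars} and \ref{Thm_Main}}

Let $k=k_0\lceil L\rceil$. Take $\Lambda=\sqrt{\lambda+1}$ in case (N) and $\Lambda=\max(\sqrt{\lambda+1},k)$ in case (A). Put $h=|F|^2$ and $\epsilon=\delta^2$. By Leibniz's rule, the Cauchy--Schwarz inequality and Lemma \ref{Lem_Derivatives},
$$\|Z_Ih\|_{L^1}\le(2A)^{|I|}\|F\|_{L^2}^2=(2A)^{|I|},\qquad|I|\le2k.$$
Since $1/\epsilon\le e^{2k}$ and $U_b=k^{\sigma_b}Z_b$, the maps $\phi_\cB$ satisfy the assumption of Proposition \ref{Prop_Jacobian} with $K_0$ independent of $F,l,\lambda$ and $\delta$. Together with (\ref{Eq_Square}) and Proposition \ref{Prop_Perturbation}, this gives
$$\cN_\delta(\pm|F|)\le\cN_\epsilon(\pm h)\le C\Lambda^Qk^\kappa,$$
which is the asserted bound on barcodes. The bounds on the coarse counts, including Theorem \ref{Thm_Main}, follow from (\ref{Eq_Counts}).\qed

\section{Eigenfunctions on stratified groups}

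From now on $P$ also denotes the sub-Laplacian of $\G$. For $\Theta\ge1$, let $\mathcal E_\Theta$ be the set of finite sums $\sum u_i$ of bounded complex eigenfunctions of $P$ on $\G$, with eigenvalues in $[0,\Theta]$ and $\sum\|u_i\|_\infty\le1$. This set is invariant under left translations. By hypoellipticity, a locally uniformly convergent series of eigenfunctions with a common eigenvalue is again a smooth eigenfunction.

\subsection{Passing to a nilmanifold}

Let $\dil_R$ be the dilations of $\G$ and $B_{cc}(r)$ the Carnot--Carath\'eodory ball about the identity. Fix $r_*$ such that the projection $\pi:\G\to N$ embeds $B_{cc}(2r_*)$, and let $\pi_R=\pi\circ\dil_{1/R}$.

We use two classical facts. By Hulanicki's theorem \cite{Hul84}, \cite[Section 4.5]{FR16}, if $w$ is a Schwartz function on $[0,\infty)$, then $w(P)$ is the right convolution with a Schwartz function $K_w$, and
$$\|K_w\|_{L^1}\le C\max_{j\le j_0}\sup_{t\ge0}(1+t)^{j_0}|w^{(j)}(t)|$$
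for some $j_0$ depending on $\G$. By the Gaussian bounds \cite[Chapter IV]{VSC92}, the kernel of $e^{-TP}$ has mass at most $Ce^{-cr^2/T}$ outside $B_{cc}(r)$.

In particular, $w(P)$ acts on bounded functions. If $u$ is bounded and $Pu=\theta u$, $\theta\ge0$, then $w(P)u=w(\theta)u$. For $w=e^{-Tt}$ this follows by differentiating in $T$. A general $w$ is a multiple of $e^{-t}$ plus $(t-\theta)w_1(t)$, and the second term contributes zero after integration by parts.

\begin{lem}\label{Lem_Transplant}
For every $\Theta\ge1$ there are $c,C>0$ with the following property. If $u\in\mathcal E_\Theta$ and $1\le T\le cR$, then there is $f\in\cF_{3\Theta R^2}\otimes\mathbb C$ such that
$$\|f\|_\infty\le e^{CT},\qquad|f\circ\pi_R-u|\le Ce^{-T/2}\ \text{ on }B_{cc}(r_*R).$$
\end{lem}

\begin{proof}
By linearity we may assume that $Pu=\theta u$ and $|u|\le1$. Let $v$ be the function invariant under $\dil_R\Gamma$ which equals $u$ on $B_{cc}(2r_*R)$ and vanishes outside the translates of this ball. Fix a smooth $\chi$ which equals $1$ on $[0,2\Theta]$ and $0$ on $[3\Theta,\infty)$. The function $\tilde f=e^{T\theta}\chi(P)e^{-TP}v$ has the form $f\circ\pi_R$ with $f\in\cF_{3\Theta R^2}\otimes\mathbb C$, and $|\tilde f|\le Ce^{T\Theta}$. Moreover,
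$$\tilde f-u=e^{T\theta}e^{-TP}(v-u)-e^{T\theta}(1-\chi(P))e^{-TP}v.$$
On $B_{cc}(r_*R)$ the first term is at most $Ce^{T\Theta-c'R^2/T}\le Ce^{-T}$, provided that $c$ is small. The second is at most $CT^{j_0}e^{-T\Theta}$ everywhere, by Hulanicki's theorem.
\end{proof}

\subsection{Oscillating tails}

Let $Y_1,\ldots,Y_n$ be the basis from Subsection \ref{Subsec_Fields}. Fix exponents $\tau_a\ge0$ such that the basis $L^{-\tau_a}Y_a$ has bounded structure constants for $L\ge1$. For $Y=\sum y_aY_a\in\mathfrak g$ write $Y^L=\sum y_aL^{-\tau_a}Y_a$ and $|Y|=|y|$.

We say that a measurable set $\Omega\subset\G$ has \emph{density at least $\eta$} if there is a random element $h\in\G$ such that, for every $g$, the probability that $hg\in\Omega$ is at least $\eta$. If $\Omega$ is left-invariant under a lattice, or is the preimage of a periodic set under a homomorphism onto a vector space, then one can take for $\eta$ the density in the usual sense.

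\begin{defn}
A form $\ell\in\mathfrak g^*$ is \emph{attainable} if for every $K$ there is $C$ such that the following holds. For each $L\ge C$ there are $u\in\mathcal E_C$ and a set $\Omega$ of density at least $1/C$ such that, for every $g\in\Omega$, some $\theta_g\in[-\pi,\pi]$ and all $|Y|\le K$,
$$|u(g\exp Y^L)|\ge e^{-CL},\qquad\operatorname{dist}\big(\arg u(g\exp Y^L)-\theta_g-\ell(Y),2\pi\Z\big)\le\frac\pi6.$$
\end{defn}

\begin{prop}\label{Prop_Attainable}
If the attainable forms span $\mathfrak g^*$, then \eqref{Eq_Lower} holds on $N$ with the exponent $\tau=\sum\tau_a$ in place of $\kappa_0(\G)$.
\end{prop}

\begin{proof}
Take a basis $\ell_1,\ldots,\ell_n$ of attainable forms, and $K$ such that $\max_j|\ell_j(Y)|\le2\pi$ implies $|Y|\le K$. Let $C$ be a corresponding common constant. Set $R=\sqrt{\lambda/3C}$ and $L=c_1L(\lambda,\delta)$, where $c_1$ is small. Both are as large as we wish, because $\lambda$ is large and $\delta$ is small. Let $u_j,\Omega_j$ be given by the definition. Applying independent random left translations, we may assume that
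$$\Omega=B_{cc}(r_*R/2)\cap\Omega_1\cap\ldots\cap\Omega_n$$
has measure at least $cR^Q$.

The set $\mathcal D=\{\exp Y^L:|Y|\le K\}$ has bounded diameter, and $\mu(\mathcal D\mathcal D^{-1})\le C'L^{-\tau}$ by the Baker--Campbell--Hausdorff formula. A maximal disjoint family of sets $g\mathcal D$, $g\in\Omega$, therefore has $q\ge cR^QL^\tau$ members, all inside $B_{cc}(r_*R)$. Each of them contains the cell
$$\{g\exp Y^L:\ |\theta_{g,j}+\ell_j(Y)|\le\pi/2\ \text{ for all }j\}.$$
On its face $\theta_{g,j}+\ell_j=\pm\pi/2$ we have $\pm\operatorname{Im}u_j\ge\frac12e^{-CL}$.

Apply Lemma \ref{Lem_Transplant} to each $u_j$ with $T=4CL$, and take imaginary parts. We obtain $F=(f_1,\ldots,f_n)\in\cF_\lambda^n$ with $\|F\|_\infty\le e^{C'L}$, and $q$ disjoint cells in $N$ such that $\pm f_j\ge\frac14e^{-CL}$ on the corresponding faces. If $c_1$ is small, then after $L^2$-normalization $|F|>\delta$ on the boundaries of the cells.

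By the Poincar\'e--Miranda theorem, each cell contains a zero $p_i$ of $F$. These zeros lie in distinct components of $\{|F|\le\delta\}$, so $z_{0,\delta}(F)\ge q$. By the exact sequence of the pair, the boundary spheres span a subspace of dimension $q-1$ in $H_{n-1}(N\setminus\{p_1,\ldots,p_q\})$. Hence $m_{n-1,\delta}(F)\ge q-1$.
\end{proof}

\begin{rem}\label{Rem_Scalar}
The same exponent is attained by scalar functions on $N\times(\R/2\pi\Z)^n$, and the flat factor does not change $\kappa$. Scale $F$ so that $|F|\le\frac12$ everywhere and $|F|\ge\epsilon=e^{-C''L}$ on the spheres. Let $b=\lfloor\sqrt\lambda\rfloor$, $v(y)=(\sin by_1,\ldots,\sin by_n)$ and
$$f(p,y)=|v(y)-F(p)|^2-|F(p)|^2+\epsilon^2/2,$$
so that $f\in\cF_{4\lambda}$. Since $f>0$ wherever some $|v_j|=1$, the set $\{f<0\}$ splits into $(2b)^n$ open pieces, each of which projects into $\{F\ne0\}$. Solving $v=F$ lifts the spheres to each piece, with $f\le-\epsilon^2/2$ on the lifts. Thus $m_{n-1,\epsilon^2/4}(f)\ge(2b)^n(q-1)$.
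\end{rem}

\subsection{Gaussians}\label{Subsec_Gaussians}

Let $x(g)\in V_1$ and $z(g)\in V_2$ be the components of $\log g$. Under multiplication they combine to $(x+x',z+z'+\frac12[x,x'])$. For $\zeta\in V_2^*$, define a skew-symmetric operator $B=B_\zeta$ on $V_1$ by $\langle Bx,x'\rangle=\zeta([x,x'])$. Let $|B|=\sqrt{-B^2}$ and
$$\varphi_\zeta=\exp\big(i\zeta(z)-\tfrac14\langle|B|x,x\rangle\big).$$
This is the usual ground state for a constant magnetic field. For $X\in V_1$ we have $X\varphi_\zeta=\frac12\langle iBx-|B|x,X\rangle\varphi_\zeta$, the scalar product being extended bilinearly. The vectors $Bx$ and $|B|x$ are orthogonal and of equal length, so $P\varphi_\zeta=\frac12(\operatorname{tr}|B|)\varphi_\zeta$.

\section{Proof of Theorem \ref{Thm_Lower}}

\subsection{Arbitrary nilmanifolds}

Set $\tau_a=\frac12$ if $Y_a\in V_1$ is not central, and $\tau_a=0$ otherwise. The structure constants are bounded and $\sum\tau_a=\kappa_0(\G)$. We exhibit two families of attainable forms.

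First, let $\ell$ vanish on all $Y_a$ with $\tau_a>0$, so that $\ell(Y^L)=\ell(Y)$. Take a dilate $\Gamma'$ of $\Gamma$ such that a compact neighbourhood of $\exp\{|Y|\le K\}$ embeds in $\Gamma'\backslash\G$. Extend $e^{i\ell(\log g)}$ from this neighbourhood to a continuous function on $\Gamma'\backslash\G$, and approximate it uniformly by a finite sum of eigenfunctions. A multiple $u$ of this sum shows that $\ell$ is attainable, with $\Omega$ the $\Gamma'$-orbit of a small neighbourhood of the identity.

Secondly, let $\zeta\ne0$ and let $v\in\im B$ be a unit vector. We claim that
$$\ell(Y)=\zeta(Y_{(2)})+\tfrac12\langle Bv,Y_{(1)}\rangle$$
is attainable, where $Y_{(j)}$ is the component in $V_j$. Fix a lattice $\Xi\subset\im B$, a large $D$ and a small $\eta$. Put
$$u(g)=\sum_{w\in D\sqrt L\,\Xi}\varphi_\zeta(\exp(-w)g),$$
which is an eigenfunction bounded uniformly in $L$. Let $\Omega$ consist of those $g$ for which the orthogonal projection of $x(g)$ to $\im B$ is within $\eta\sqrt L$ of some $w+\sqrt Lv$. Its density does not depend on $L$.

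For $g\in\Omega$ and $|Y|\le K$, the term of $u(g\exp Y^L)$ indexed by this $w$ has modulus at least $e^{-CL}$, with $C$ independent of $D$. The other terms add up to at most $Ce^{-cD^2L}$, which is negligible for large $D$. With $g'=\exp(-w)g$, the argument of the main term is
$$\zeta(z(g'))+\zeta(Y_{(2)})+\tfrac12L^{-1/2}\langle Bx(g'),Y_{(1)}\rangle=\zeta(z(g'))+\ell(Y)+O(\eta K).$$
Here we used that $V_{1,1}\subset\ker B$. This proves the claim.

Since $\bigcap_\zeta\ker B_\zeta=V_{1,1}$, the two families span $\mathfrak g^*$. Proposition \ref{Prop_Attainable} now gives part (1).\qed

\subsection{The groups $\G_s$}

For $S\subset\{1,\ldots,s\}$ let $p_S=\prod_{j\notin S}x_j$. Let $\mathfrak g_s$ be the Lie algebra generated by the vector fields
$$X_i=\partial_{x_i}+p_{\{i\}}\partial_{y_i},\qquad i=1,\ldots,s,$$
on $\R^{2s}$, which we declare to be orthonormal. From $[X_i,X_j]=p_{\{i,j\}}(\partial_{y_j}-\partial_{y_i})$ we see that $\mathfrak g_s$ is stratified of step $s$, with
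$$V_r=\operatorname{Span}\{p_S(\partial_{y_j}-\partial_{y_i}):\ |S|=r,\ i,j\in S\},\qquad2\le r\le s.$$
Its centre is $V_s$, so $\kappa(\G_s)=\bar\kappa$ for the corresponding group $\G_s$. The structure constants are rational, so $\G_s$ has lattices. The fields integrate to a right action of $\G_s$ on $\R^{2s}$. The orbit map of the origin turns $x_i,y_i$ into functions on $\G_s$, on which left-invariant fields act by the above formulas.

Take $\tau_a=\sigma_a$, which is allowed by (\ref{Eq_Sigma}). Put
$$\rho_j=L^{\gamma(j,s)},\qquad a_{j+1}=L/\rho_j\quad(1\le j<s),$$
and $\rho_s=1$. Then $Y^L=\rho_j^{-j}Y$ for $Y\in V_j$, and $a_j/a_{j+1}\to0$ as $L\to\infty$. The identity $\rho_j^{j+1}=L\rho_{j+1}^{j+1}$ gives
\begin{equation}\label{Eq_Product}
a_{j+1}\cdots a_s=\rho_j^j.
\end{equation}

On functions $\psi(x_2,\ldots,x_s)e^{iy_1}$ the operator $P$ acts as
$$\mathcal H=-\Delta+p^2,\qquad p=x_2\cdots x_s.$$
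For $s=3$ this operator was studied by Simon \cite{Simon83}. The action of $\G_s$ on such functions is a unitary representation on $L^2(\R^{s-1})$, in which all $\partial_{x_j}$ and $ix_j$ are images of elements of $\mathfrak g_s$. As the heat kernel of $\G_s$ is a Schwartz function, $e^{-\mathcal H}$ maps $L^2$ continuously to the Schwartz space, and is therefore compact. It is also positivity improving. So $\mathcal H$ has a positive Schwartz eigenfunction $\psi$, with eigenvalue $\theta\ge0$. We need two standard decay estimates, cf.\ \cite{Shen99}.

\begin{lem}\label{Lem_Ground}
If $|x_j|\le2a_j$ for all $j$, then $\psi(x)\ge e^{-CL}$. If $|p(x)|\ge C$, then $\psi(x)\le C\exp(-c|p(x)|\min_j|x_j|)$.
\end{lem}

\begin{proof}
Join $0$ to $x$ by changing the coordinates $x_s,x_{s-1},\ldots,x_2$ in this order. While $x_{j+1}$ changes, $x_2,\ldots,x_j$ vanish. By (\ref{Eq_Product}), within distance $2/\rho_j$ of this segment we have
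$$|p|\le C\rho_j^{1-j}a_{j+1}\cdots a_s=C\rho_j.$$
Harnack's inequality for $\Delta\psi=(p^2-\theta)\psi$ shows that $\psi$ changes by a bounded factor over each step of length $1/\rho_j$. The segment has length at most $2L/\rho_j$, and the first claim follows.

For the second, let $r=\frac12\min_j|x_j|$ and $b=2^{-s}|p(x)|$. On the cube $|x'-x|_\infty\le r$ we have $p^2-\theta\ge b^2$. By the maximum principle, on this cube $\psi(x')\le\|\psi\|_\infty\sum_j\cosh(b(x_j'-x_j))/\cosh(br)$. Now take $x'=x$.
\end{proof}

Let $\varphi=\psi e^{iy_1}$. For a large $D$ define
$$u(g)=\sum_{q\in\Z^{s-1}}\varphi(\exp(-w_q)g),\qquad w_q=\sum_{j=2}^sDa_jq_jX_j.$$
This is an eigenfunction with $\|u\|_\infty\le L^C$, since $\psi$ is a Schwartz function. Fix signs $\epsilon_2,\ldots,\epsilon_s$ and a small $\eta$. Let $\Omega$ consist of those $g$ for which some $g'=\exp(-w_q)g$ satisfies $|x_j(g')-\epsilon_ja_j|\le\eta a_j$ for all $j\ge2$. Its density does not depend on $L$.

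Let $g\in\Omega$ and $|Y|\le K$. Right multiplication by $\exp Y^L$ changes each $x_j$ by $O(1/\rho_1)=O(a_j/L)$. So the term of $u(g\exp Y^L)$ indexed by $q$ has modulus at least $e^{-CL}$, with $C$ independent of $D$. In the term indexed by $q+q'$, $q'\ne0$, the function $\psi$ is evaluated at a point with $|x_j|\ge\frac12a_j\max(1,D|q_j'|)$ for all $j$. At that point $|p|\ge c\rho_1$ is large, and
$$|p|\min_j|x_j|\ge cD|q'|\,\rho_1a_2=cD|q'|L.$$
By Lemma \ref{Lem_Ground}, these terms add up to at most $Ce^{-cDL}$, which is negligible for large $D$.

The argument of the main term is $y_1(g'\exp Y^L)$. For $i\in S$, let $\ell_{S,i}(Y)$ be the coefficient of $p_S\partial_{y_i}$ in the vector field $Y$. Then
$$Y^Ly_1=\sum_{S\ni1}\ell_{S,1}(Y)\,\rho_{|S|}^{-|S|}\,p_S.$$
Evaluate this along $g'\exp(tY^L)$, $0\le t\le1$. By (\ref{Eq_Product}), the factor $\rho_{|S|}^{-|S|}p_S$ equals $\epsilon_{j+1}\cdots\epsilon_s+O(\eta)$ if $S=\{1,\ldots,j\}$. For all other $S\ni1$ it tends to $0$ as $L\to\infty$. Integrating in $t$ and dividing $u$ by $L^C$, we conclude that the form
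$$\sum_{j=1}^s\epsilon_{j+1}\cdots\epsilon_s\,\ell_{\{1,\ldots,j\},1}$$
is attainable. Its first $s-1$ signs are arbitrary, so each $\ell_{\{1,\ldots,j\},1}$ lies in the span of the attainable forms. After permuting the indices, the same is true of every $\ell_{S,i}$. These forms separate the points of $\mathfrak g_s$, and hence span $\mathfrak g_s^*$. Proposition \ref{Prop_Attainable} gives part (2).\qed

\section{Proof of Theorem \ref{Thm_Domains}}

We use the notation of Subsection \ref{Subsec_Gaussians}. Fix an orthonormal basis $e_1,\ldots,e_m$ of $V_1$ and write $x=(x_1,x_2,x')$. Since $\G$ is free, every skew-symmetric operator has the form $B_\zeta$. We only consider those $\zeta$ for which $B$ is invertible, and set $J=B|B|^{-1}$. Let $a=\sqrt L$ be large. The left translate $\varphi_\zeta(\exp(-2a|B|^{-1}e_1)g)$ is a constant multiple of
$$\varphi_\zeta^a=e^{ax_1-ia\langle Je_1,x\rangle}\varphi_\zeta,$$
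so the latter is an eigenfunction whose eigenvalue does not depend on $a$.

\emph{Step 1: waves with a common amplitude.} Fix a large $D$. For $w\in D\Z^m$ let $\alpha_w=e^{a(w_1-Daq)}$ if $|w_1-Daq|\le a$ for some $q\in\Z$, and $\alpha_w=0$ otherwise. Define
$$u_\zeta(g)=\sum_{w\in D\Z^m}\alpha_w\varphi_\zeta^a(\exp(-w)g).$$
This is an eigenfunction bounded by $e^{CL}$. Suppose that $\alpha_w\ne0$ and $|x(g)|\le1$. At the point $\exp(w)g$, compare the term indexed by $w'\ne w$ with the term indexed by $w$. If $w$ and $w'$ correspond to the same $q$, the ratio of the moduli is at most $Ce^{-c|w-w'|^2}$. For the other non-zero terms $|w-w'|\ge(D-2)a$, and the ratio is at most $Ce^{2a^2+a|w-w'|-c|w-w'|^2}$. The sum of all ratios tends to $0$ as $D\to\infty$, uniformly in $a\ge1$.

Consequently, given $\zeta$ and $\varepsilon>0$, for large $D$, small $\eta$ and large $a$ we have
\begin{equation}\label{Eq_Waves}
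\big|\alpha_w^{-1}u_\zeta(\exp(w)g)-e^{i\ell_\zeta(ax',z)}\big|\le\varepsilon\quad\text{if }|x_1|,|x_2|\le a^{-2},\ |x'|\le\eta.
\end{equation}
Here $\ell_\zeta(y,z)=\zeta(z)-\langle Je_1,y\rangle$ is a linear form on $\R^{m-2}\times V_2$.

\emph{Step 2: a periodic pattern.} The forms $\ell_\zeta$ span the dual of $\R^{m-2}\times V_2$. Indeed, $\ell_{2\zeta}-\ell_\zeta=\zeta$, and the allowed $\zeta$ are dense in $V_2^*$ because $m$ is even. Moreover, $Je_1$ can be any unit vector orthogonal to $e_1$. Choose a basis $\ell_{\zeta_1},\ldots,\ell_{\zeta_r}$, where $r=n-2$. Choose also a small $\zeta_0$ with $Je_1=e_2$, so that $\ell_{\zeta_0}=\zeta_0$.

The cells $\{|\ell_{\zeta_j}-2\pi q_j|\le\pi,\ 1\le j\le r\}$, $q\in\Z^r$, tile $\R^{m-2}\times V_2$. Call a cell \emph{good} if $\cos\zeta_0\ge1-\frac1{2r}$ on it. As $\zeta_0$ is small, the good cells cover the set $\{\operatorname{dist}(\zeta_0(z),2\pi\Z)\le c\}$ for some $c>0$. The function
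$$\sum_{j=1}^r\cos\ell_{\zeta_j}-(r-1)\cos\zeta_0$$
is at least $1$ at the centre of a good cell and at most $-\frac12$ on its boundary. Fix $D$ and $\eta$ so that (\ref{Eq_Waves}) holds for $\zeta_0,\ldots,\zeta_r$ with $\varepsilon=\frac1{8r}$, and put
$$u=\operatorname{Re}\Big(\sum_{j=1}^ru_{\zeta_j}-(r-1)u_{\zeta_0}\Big)-e^{C_1L}\Big(\sin^2\frac{\pi x_1}D+\sin^2\frac{\pi x_2}D\Big).$$
For each $w$ with $\alpha_w\ne0$ and each good cell contained in $\{|y|\le\eta a\}$, consider the box
$$\{\exp(w)g:\ |x_1|,|x_2|\le a^{-2},\ (ax',z)\text{ lies in the cell}\}.$$
These boxes have disjoint interiors. Since $\alpha_w\ge e^{-L}$, we have $u\ge\frac14e^{-L}$ at the centre of each box. If $C_1$ is large, then $u\le-\frac14e^{-L}$ on its whole boundary, because the last term dominates on the faces $|x_1|=a^{-2}$ and $|x_2|=a^{-2}$.

\emph{Step 3: counting.} We have $e^{-CL}u\in\mathcal E_\Theta$ for some constants $C,\Theta$. Let $R=\sqrt{\lambda/3\Theta}$ and $L=c_1L(\lambda,\delta)$, with $c_1$ small. There are at least $c'R^m$ points $w$ with $|w|\le cR$ and $\alpha_w\ne0$. There are at least $c'a^{m-2}R^{2(n-m)}$ good cells inside $\{|y|\le\eta a,\ |z|\le cR^2\}$. Hence $B_{cc}(r_*R)$ contains at least $c''R^QL^{m/2-1}$ boxes.

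Apply Lemma \ref{Lem_Transplant} to $e^{-CL}u$ with $T$ a large multiple of $L$, take the real part and normalize it in $L^2$. If $c_1$ is small, the resulting $f\in\cF_\lambda$ exceeds $\delta$ at the centre of every box and is negative on its boundary. Each box thus contains a nodal domain counted by $m_{0,\delta}(f)$, and the theorem follows.\qed

\end{document}
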